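\documentclass[11pt]{article}

\usepackage{amssymb,amsmath}

\newtheorem{Def}{Definition}[section]
\newtheorem{The}[Def]{Theorem}
\newtheorem{Pro}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Rem}[Def]{Remark}
\newtheorem{ex}[Def]{Example}
\newenvironment{proof}{\par\noindent{\em Proof.} }{\hfill$\square$\medskip}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pa}{\partial}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\X}{{\mathrm X}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fj}{{\mathfrak j}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ev}{\operatorname{ev}}

\title{${\mathbb{Z}}_N$ graded Lax matrices and the classification of their Yang-Baxter maps}
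\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fordy and Xenitidis obtained multi-component Yang-Baxter maps from one normalisation of a $\Z_N$ graded Lax matrix, and a few other normalisations have been found since. We determine all rational normalisations for which the Lax equation can be solved, for every $N$ and every coprime level structure. Each one gives an explicit, reversible and quadrirational Yang-Baxter map.

The list consists of two cyclic families, which generalise $H_I$, and a class of toric families indexed by integer matrices. For each $N\geq 3$ it contains infinitely many birationally inequivalent maps. These are distinguished from the earlier graded maps by the degree of an associated Cremona transformation.
\end{abstract}

\section{Introduction}

A Yang-Baxter map is a solution $R:\X\times\X\to\X\times\X$ of the set-theoretical Yang-Baxter equation, where $\X$ is an algebraic variety \cite{V}. For $\X=\C\mathbb P^1$ the principal examples form the $F$-list of \cite{ABS} and the $H$-list of \cite{PSTV}. In higher dimensions many examples come from refactorising a product of Lax matrices (see, for instance, \cite{SV,GV,KP}). It is natural to fix the shape of the Lax matrix and ask for all the maps which arise.

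Fordy and Xenitidis \cite{FX} used the $\Z_N$ graded Lax pairs of \cite{FX0} to construct, for each $N$, maps with $N-1$ components which generalise $H_{III}^B$. Their Lax matrix is the case $V=I$ of
\be\label{UV}
L=U\Omega^k+\lambda V\Omega^{k+\delta},
\ee
where $U,V$ are diagonal and $\Omega$ is the cyclic shift matrix. The resulting map is a form of the birational $R$-matrix of \cite{KNY,E} (see also \cite{D}). The choice $U=I$ leads to a hierarchy of $H_{III}^A$ maps \cite{K1}. Kassotakis \cite{K2} (see also \cite{KK}) showed that one may instead impose a linear relation between the two entries in each row, and so obtained a hierarchy of $H_I$ maps. As far as we know, these are the only normalisations of (\ref{UV}) to have been studied for general $N$, apart from their degenerations and twists by symmetries.

In this paper we find all of them. We assume that $(N,\delta)=1$, that the ratios $V_{ii}/U_{ii}$ serve as field variables, and that $U$ is a rational function of these ratios. No restriction is placed on the degree or form of this function. The answer is Theorem \ref{main}. The multi-component $F_{IV}$ and $F_V$ maps of \cite{FX} come from a different reduction and are not considered here.

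Section \ref{basic} recalls the definitions, and Section \ref{graded} reduces the problem to a functional equation. In Section \ref{list} we give the list of solutions, with examples, and show that it contains infinitely many inequivalent maps. In Section \ref{complete} we prove that the list is complete.

\section{Basic Definitions}\label{basic}

We work over $\C$. A {\em parametric Yang-Baxter map} is a family of rational maps
$$
R(a,b):\X_a\times\X_b\to\X_a\times\X_b,\qquad (x,y)\mapsto(x',y'),
$$
for which $R_{23}R_{13}R_{12}=R_{12}R_{13}R_{23}$ on $\X_a\times\X_b\times\X_c$. It is {\em reversible} if $R(b,a)$ sends $(y',x')$ to $(y,x)$. It is {\em quadrirational} if both $R$ and the {\em companion map} $(x,y')\mapsto(x',y)$ are birational.

A {\em Lax matrix} \cite{V,SV} depends on a spectral parameter $\lambda$ and satisfies
\be\label{Lax}
L(x')L(y')=c\,L(y)L(x).
\ee
We allow a non-zero scalar factor $c$, independent of $\lambda$.

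Throughout, $N\geq2$ and indices are taken $(\bmod N)$. Vectors are multiplied and divided componentwise, and a diagonal matrix is identified with its diagonal. We write $\epsilon_i$ for the standard basis vectors, $E_{ij}$ for the matrix units, $\Omega=\sum_iE_{i,i+1}$ and $(\sigma x)_i=x_{i+1}$. For an integer matrix $J$ we put $(x^J)_i=\prod_jx_j^{J_{ij}}$, so that $(x^J)^A=x^{AJ}$. For a scalar $\varphi$ and an integer vector $C$, the vector $\varphi^C$ consists of the corresponding powers of $\varphi$. Finally,
$$
\X_a=\Big\{x\in(\C^*)^N:\prod_ix_i=a\Big\},\qquad \T=\X_1,\qquad \ft=\Big\{c\in\C^N:\sum_ic_i=0\Big\}.
$$

\section{$\Z_N$-Graded Lax Matrices}\label{graded}

Since $(N,\delta)=1$, the relabelling $i\mapsto\delta i$ turns $\Omega^\delta$ into $\Omega$. We may therefore take $\delta=1$ in (\ref{UV}), after changing $k$. In particular, the maps $R^{(\delta)}$ of \cite{FX} with $(N,\delta)=1$, including the two displayed there for $N=5$, are conjugate by a permutation of the $N$ components.

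With $x_i=V_{ii}/U_{ii}$ and $X={\rm diag}(x_i)$, our Lax matrices are
\be\label{L}
L(x)=G(x)\Lambda(x)\Omega^k,\qquad \Lambda(x)=I+\lambda X\Omega,
\ee
where $G={\rm diag}(g_i)$ is invertible and rational in $x_0,\dots,x_{N-1}$. Scalar factors in $G$ are irrelevant, so the unknown is the rational map
$$
h:(\C^*)^N\to\T,\qquad h_i=g_{i+1}/g_i .
$$

\begin{Def}[Admissibility]
The matrix (\ref{L}) is {\em admissible} if, for generic $a,b$ and generic $(x,y)\in\X_a\times\X_b$, equation (\ref{Lax}) has a solution $(x',y')\in\X_a\times\X_b$ at which $G$ is defined and invertible.
\end{Def}

\begin{Rem}[Duality]
Replace $L(\lambda)$ by $\lambda L(1/\lambda)$ and relabel $i\mapsto-i$. The result is again of the form (\ref{L}), with
$$
x_i^*=1/x_{-i},\qquad g_i^*=g_{-i}x_{-i},\qquad k^*=-k-1 .
$$
We call it the {\em dual} of $L$. The two Lax equations are conjugate under $x\mapsto x^*$.
\end{Rem}

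Put $z=(-\lambda)^N$, so that $\det\Lambda(x)=1-az$ on $\X_a$. A matrix is {\em graded} if its $(i,j)$ entry lies in $\lambda^{j-i}\C(z)$. The graded polynomials form an algebra, generated by the diagonal matrices and $e_i=\lambda E_{i,i+1}$.

\subsection{The Equations and Maps}

We will use the identity $\Lambda(y)G(x)=G(x)\Lambda(y\,h(x))$. Fix a root $\lambda=\mu$ of $1-az$. Let $p=p_x$ and $q=q_x$ be the column and row null vectors of $L(x)$ at $\mu$. Then
\be\label{null}
x_i=-\frac{p_{i+k}}{\mu\,p_{i+k+1}},\qquad \frac{x_i}{h_i(x)}=-\frac{q_{i+1}}{\mu\,q_i}.
\ee
In particular, $x\mapsto p_x$ identifies $\X_a$ with an open subset of $\C\mathbb P^{N-1}$. For vectors $x,w$ define
$$
K_i(x,w)=\sum_{n=0}^{N-1}x_{i+1}\cdots x_{i+n}\,w_{i+n+1}\cdots w_{i+N-1}.
$$

\begin{Pro}\label{FEprop}
The matrix $L$ is admissible if and only if
\be\label{FE}
h\!\left(\sigma^k\frac{r\,\sigma x}{h(y)}\right)\sigma^kh(y)=h\!\left(\sigma^k\frac{r\,\sigma y}{h(x)}\right)\sigma^kh(x),\qquad r=\frac{x-y}{\sigma(x-y)},
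\ee
holds as an identity of rational functions. In this case the solution of (\ref{Lax}) is unique and is given by
\be\label{R}
w=h(x)\,\sigma^{-k}y,\qquad y_i'=w_{i-1}\frac{K_{i-1}}{K_i},\qquad x'_{i-k}=\frac{x_{i+1}}{h_i(y')}\,\frac{K_{i+1}}{K_i},
\ee
with $K_i=K_i(x,w)$. This is a birational and reversible Yang-Baxter map.
\end{Pro}

\begin{proof}
Consider a product of matrices (\ref{L}) with distinct parameters. At a root of the determinant of the last factor, the product has the same null column as that factor. By (\ref{null}) and induction, the product determines all its factors, once the order of the parameters is given.

Now
$$
\Omega^{-k}L(y)L(x)\Omega^{-k}=\big(\sigma^{-k}G(y)\big)G(x)\,\Lambda(w)\Lambda(x).
$$
Put $\hat x=h(y')\,\sigma^{-k}x'$. Then (\ref{Lax}) is equivalent to the pair of equations
\be\label{pair}
h(x')\,\sigma^kh(y')=h(y)\,\sigma^kh(x),\qquad \Lambda(\hat x)\Lambda(y')=\Lambda(w)\Lambda(x).
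\ee
The second reads $\hat x_i+y'_i=w_i+x_i$ and $\hat x_iy'_{i+1}=w_ix_{i+1}$. It is solved by (\ref{R}), because $x_iK_i-w_{i-1}K_{i-1}$ telescopes to $a-b$. In terms of $(x,y')$ the same solution is
\be\label{comp}
\hat x=r\,\sigma x,\qquad w=r\,\sigma y',\qquad r=\frac{x-y'}{\sigma(x-y')}.
\ee
Thus $(x,y)\mapsto(x,y')$ is birational, and the first equation in (\ref{pair}) becomes (\ref{FE}) when $y'$ is renamed $y$.

Uniqueness of factorisation shows that $R$ is generically injective, hence birational, and that it is reversible. Applied to triple products, it gives the Yang-Baxter equation, as in \cite{V,GV}.
\end{proof}

Let $\nu$ be a root of $1-bz$. Taking null vectors in (\ref{Lax}) gives
\be\label{partial}
p_{y'}\propto L(x)^{-1}\big|_{\lambda=\nu}\;p_y,\qquad q_{x'}\propto q_x\,L(y)^{-1}\big|_{\lambda=\mu}.
\ee

\section{The List of Yang-Baxter Maps}\label{list}

\subsection{Serre Data}

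For $c\in\ft$, let $\pa_c=\sum_jc_j\tau_j\,\pa/\pa\tau_j$, a vector field on $\T$. Take a subset $S\subset\Z_N$. For each $i\in S$ take a constant $\kappa_i\neq0$ and a vector $C_i=(C_{ij})_j\in\ft$ with $C_{ii}=1$. Put
$$
\xi_i=\kappa_i\tau_i^{-1}\pa_{C_i}\quad(i\in S),\qquad \xi_i=0\quad(i\notin S).
$$
For integer $C_i$, these fields generate root subgroups of the Cremona group in the sense of Demazure \cite{Dem}.

\begin{Lem}\label{serre}
Let $N\geq3$. The Serre relations
$$
[\xi_i,\xi_j]=0\quad(j\neq i\pm1),\qquad [\xi_i,[\xi_i,\xi_{i\pm1}]]=0
$$
hold if and only if each pair of distinct $i,j\in S$ satisfies one of
\be\label{abc}
C_i=C_j;\qquad C_{ij}=C_{ji}=0;\qquad j=i\pm1\ \mbox{ and }\ \{C_{ij},C_{ji}\}=\{0,-1\}.
\ee
If $S=\Z_N$, then either $C_i=\epsilon_i-\epsilon_{i-1}$ for all $i$, or $C_i=\epsilon_i-\epsilon_{i+1}$ for all $i$.
\end{Lem}

\begin{proof}
We may take $\kappa_i=1$. With $m=C_{ij}$ and $n=C_{ji}$,
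$$
[\xi_i,\xi_j]=\tau_i^{-1}\tau_j^{-1}\pa_{nC_i-mC_j},\qquad
[\xi_i,[\xi_i,\xi_j]]=m\,\tau_i^{-2}\tau_j^{-1}\pa_{(1+m)C_j-2nC_i}.
$$
Comparing $i$-th and $j$-th components, the first bracket vanishes exactly when $m=n=0$ or $C_i=C_j$. Suppose that both double brackets vanish. If $m\neq0=n$, then $m=-1$, and likewise with $m,n$ exchanged. If $mn\neq0$, then $m=n=1$ and $C_i=C_j$. The converse is immediate.

Let $S=\Z_N$. All entries lie in $\{1,0,-1\}$, so each of the $N$ vectors $C_i$ has an entry $-1$. Each of the $N$ pairs $\{i,i+1\}$ accounts for at most one such entry. Hence each vector and each pair has exactly one, which leaves the two stated cases.
\end{proof}

\begin{Def}[Serre data]
The triple $(S,\kappa,C)$, with integer vectors $C_i$, is a set of {\em Serre data} in the following three cases. In each case we define a rational map $H$ with values in $\T$.
\begin{description}
\item[Toric.] Here $S\neq\Z_N$ (it may be empty) and (\ref{abc}) holds. Choose a total order $\prec$ on $S$ in which $i\prec i+1$ whenever both lie in $S$, and put
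\be\label{Htor}
H(x)=\prod_{i\in S}\varphi_i^{\,C_i},\qquad \varphi_i=1+\kappa_ix_i\prod_{j\prec i}\varphi_j^{-C_{ji}}.
\ee
\item[First cyclic.] Here $S=\Z_N$, $C_i=\epsilon_i-\epsilon_{i-1}$ and
$$
H_i(x)=\frac{1+\kappa_ix_i}{1+\kappa_{i+1}x_{i+1}}.
$$
\item[Second cyclic.] Here $S=\Z_N$, $C_i=\epsilon_i-\epsilon_{i+1}$ and
$$
H_i(x)=\frac{\gamma_{i+1}}{\gamma_i},\qquad \gamma_i=\sum_{n=0}^{N-1}\prod_{j=1}^n\kappa_{i-j}x_{i-j}.
$$
\end{description}
\end{Def}

When $N=2$, condition (\ref{abc}) is empty in the toric case and the two cyclic cases coincide. We always identify a vector field on $\T$ with the $\ft$-valued function formed by its coefficients in the basis $\tau_j\pa/\pa\tau_j$.

\begin{Lem}\label{action}
The map $H$ does not depend on the order $\prec$. Put $\Phi_x(\tau)=\tau H(x/\tau)$. Then $\Phi_x$ is birational for generic $x$, and
\be\label{PhiFE}
\Phi_{r\sigma x}(H(y))=\Phi_{r\sigma y}(H(x)),
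\ee
with $r$ as in (\ref{FE}). Moreover, as a series at $x=0$,
\be\label{LieH}
d\log H=\rho_0(d\Lambda\,\Lambda^{-1})(H).
\ee
Here $\rho_0$ is a Lie algebra anti-homomorphism from the graded polynomials without constant term to vector fields. It sends $e_i$ to $\xi_i$ and vanishes on scalar matrices.
\end{Lem}

\begin{proof}
Let $\ev$ be the algebra homomorphism which fixes diagonal matrices and sends $e_i$ to $\kappa_iE_{i,i+1}$ for $i\in S$, and to $0$ otherwise. In the second cyclic case use $-\kappa_i$ instead. We construct a local action of matrices on $\T$ in which $\ev e_i$ generates $\xi_i$, scalars act trivially, and $M=\ev\Lambda(x)$ acts as $\Phi_x$.

In the first cyclic case, put $\tau_i=v_i/v_{i+1}$ and act on columns by $v\mapsto Mv$. In the second, put $\tau_i=v_{i+1}/v_i$ and act on rows by $v\mapsto vM^{-1}$. Both give the stated formulae, and $\Phi_x$ is projective.

In the toric case, relabel cyclically so that $N-1\notin S$. The strictly upper triangular matrices form the Lie algebra with generators $E_{i,i+1}$ and the Serre relations as defining relations \cite[Theorem 9.11]{Kac}. By Lemma \ref{serre}, the $\xi_i$ therefore define a local action of the unitriangular group. The flow of $\xi_i$ is the birational map
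$$
\tau\mapsto\tau\,(1+\kappa_is/\tau_i)^{C_i}.
$$
For any permitted order, $M$ is the product of the matrices $\exp(x_i\ev e_i)$, with later factors on the left. Composing the flows gives $\tau H(x/\tau)$, with $H$ as in (\ref{Htor}).

In all cases $H(x)$ is the image of $\tau=1$ under $\ev\Lambda(x)$, and differentiation gives (\ref{LieH}). By (\ref{comp}), $\Lambda(r\sigma x)\Lambda(y)=\Lambda(r\sigma y)\Lambda(x)$. Applying both sides to $\tau=1$ gives (\ref{PhiFE}) when all four arguments are small. This is a non-empty open condition, since $r$ is homogeneous of degree zero. As (\ref{PhiFE}) is rational, it holds identically.
\end{proof}

\subsection{The Classification}

\begin{The}\label{main}
Let $N\geq2$ and $k\in\Z_N$. The matrix (\ref{L}) is admissible if and only if either it or its dual has
\be\label{h}
h(x)=t(a)\,x^J\,H(x),\qquad a=\prod_ix_i .
\ee
Here $H$ is built from Serre data, $J$ is an integer matrix with columns in $\ft$, and $t$ is a rational function with values in $\T$. With $A=(1-J)\sigma^k$, they are subject to the following conditions.
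\begin{enumerate}
\item[\rm(i)] $AJ=J\sigma^{k+1}$.
\item[\rm(ii)] $S+k=S$. For each $i\in S$, row $i$ of $J$ is zero, $AC_{i+k}=C_i$ and $t_i=\kappa_{i-k}/\kappa_i$.
\item[\rm(iii)] $t(a)^{A-1}$ is constant.
\end{enumerate}
If $(N,k+1)=1$, the dual is not needed. For every admissible matrix, (\ref{R}) is a reversible and quadrirational Yang-Baxter map.
\end{The}

Here we prove that the matrices in the list are admissible and give quadrirational maps. The converse is proved in Section \ref{complete}.

\medskip
\begin{proof}
Assume (i) and (ii). The map $H$ involves only the $x_i$ with $i\in S$, and we claim that
\be\label{sym}
H\big(\sigma^k(x/t)\big)=H(x)^A.
\ee
On the left, $\kappa_ix_i$ is replaced by $\kappa_{i+k}x_{i+k}$. In the cyclic cases $J=0$ and $A=\sigma^k$, so the claim is clear. In the toric case, (ii) gives $C_{ji}=C_{j+k,i+k}$ for $i,j\in S$. Hence $\varphi_i$ is replaced by $\varphi_{i+k}$, computed in the shifted order. Since $C_i=AC_{i+k}$, the claim follows.

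Let $\hat x\in\X_a$ and $\tau\in\T$. By (\ref{sym}),
\be\label{key}
h\big(\sigma^k(\hat x/\tau)\big)\,\sigma^k\tau=t(a)\,\hat x^{J\sigma^k}\big(\tau H(t\hat x/\tau)\big)^A.
\ee
Take $\hat x=r\sigma x$ and $\tau=h(y)$, for which $\tau_i=t_iH_i(y)$ when $i\in S$. Using (i), the left side of (\ref{FE}) becomes
$$
t(a)\,t(b)^A\;r^{J\sigma^k}\,(xy)^{J\sigma^{k+1}}\;\Phi_{r\sigma x}(H(y))^A .
$$
The right side is obtained by exchanging $x$ and $y$, which leaves $r$ unchanged. By (\ref{PhiFE}), we conclude that {\em given (i) and (ii), equation (\ref{FE}) is equivalent to (iii)}.

It remains to prove quadrirationality. Condition (i) implies
$$
A(1-\sigma-J)=(1-\sigma-J)\sigma^k .
$$
Together with (i), this gives $A^N(1-\sigma)=1-\sigma$, so $\tau\mapsto\tau^A$ is an automorphism of $\T$. For fixed generic $\hat x$, the right side of (\ref{key}) is a constant multiple of $\Phi_{t\hat x}(\tau)^A$, and so is birational in $\tau$. With $x=\sigma^k(\hat x/\tau)$, the left side equals $\sigma^k\hat x\cdot h(x)/x$. Hence $x\mapsto x/h(x)$ is birational, and so is $x\mapsto q_x$ by (\ref{null}). Now (\ref{partial}) shows that $(x,y)\mapsto(x,y')$ and $(x,y)\mapsto(x',y)$ are both birational.
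\end{proof}

\begin{Rem}[Level structure $(0,\delta;0,\delta)$]
For $k=0$ the conditions say that $J(1-\sigma-J)=0$, that $t^J$ is constant, and that for $i\in S$ row $i$ of $J$ vanishes, $JC_i=0$ and $t_i=1$. In particular, $\ft\cap\ker J$ is a $\sigma$-invariant subspace defined over $\mathbb Q$. For prime $N$ it is $0$ or $\ft$. In the first case $S=\emptyset$, $J=1-\sigma$ and $t$ is constant. In the second, $x^J$ can be absorbed into $t(a)$, so we may take $J=0$.
\end{Rem}

\subsection{Examples}

Unless stated otherwise, $k=0$, $J=0$ and $t=1$.

\begin{ex}[The known maps]\label{known}{\em
The case $S=\emptyset$ is the normalisation $U=I$. The case $S=\emptyset$, $J=1-\sigma$ is $V=I$, which gives the map of \cite{FX} in the variables $1/x_i$. The first cyclic case has $g_i=1/(1+\kappa_ix_i)$, which is the normalisation of \cite{K2}. Setting some $\kappa_i=0$ gives the toric data $C_i=\epsilon_i-\epsilon_{i-1}$.
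}\end{ex}

\begin{ex}[Equal vectors $C_i$]\label{block}{\em
Take any non-empty $S\neq\Z_N$ and any integer vector $C\in\ft$ whose entries are $1$ on $S$. With $C_i=C$, the product (\ref{Htor}) telescopes to
$$
h(x)=\Big(1+\sum_{i\in S}\kappa_ix_i\Big)^C .
$$
For instance, $N=3$ admits $h=(\varphi,\varphi,\varphi^{-2})$ with $\varphi=1+x_0+x_1$.
}\end{ex}

\begin{ex}[The Case $N=4$]{\em
Take $S=\{0,1,2\}$, $\kappa_i=1$, $C_0=C_2=(1,-1,1,-1)$ and $C_1=(0,1,0,-1)$. Then
$$
h=\Big(P,\ \frac QP,\ P,\ \frac1{PQ}\Big),\qquad P=1+x_0+x_2,\quad Q=1+x_1+x_0x_1 .
$$
As $N$ is composite, there are also new monomial solutions with $S=\emptyset$ and $J\neq0$:
$$
h=\Big(\frac{x_0x_2}{x_1x_3}\Big)^{(m,\;n,\;1-m,\;-1-n)},\qquad m,n\in\Z .
$$
}\end{ex}

\begin{ex}[The Case $N=3$, $k=1$]{\em
The matrix
$$
J=\begin{pmatrix}-5&7&-2\\4&-5&1\\1&-2&1\end{pmatrix}
$$
satisfies $(1-J)\sigma J=J\sigma^2$, so $h=x^J$ is admissible for $k=1$. It is not admissible for $k=0$. Thus the list depends on the level $k$, which can be removed when $V=I$ \cite{FX}.
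}\end{ex}

\subsection{Inequivalent Maps}

Call two parametric maps {\em equivalent} if they are conjugate by $\psi\times\psi$, where $\psi$ is a birational map which permutes the hypersurfaces $\X_a$. For admissible $L$, let $d(L)$ be the degree of the Cremona transformation $p_x\mapsto q_x$ of $\C\mathbb P^{N-1}$, for generic $a$.

From (\ref{null}) we have $q_i\propto1/(g_ip_{i+k})$. If each $1/g_i$ is an affine function of $x_i$, then each $q_i$ is a linear combination of $1/p_{i+k}$ and $1/p_{i+k+1}$, so $d(L)\leq N-1$. This covers all the maps in Example \ref{known}.

\begin{Pro}
Let $N\geq3$, $k=0$ and $n\geq1$. Let $L_n$ be given by Example \ref{block} with
$$
h=(1+x_0)^{(1,\,n,\,-n-1,\,0,\dots,0)}.
$$
Then $d(L_n)\geq n$, and every admissible $L$ whose map is equivalent to that of $L_n$ has $d(L)=d(L_n)$. Hence these maps fall into infinitely many equivalence classes. For $n\geq N$ they are inequivalent to those of Example \ref{known}.
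\end{Pro}

\begin{proof}
By (\ref{null}),
$$
\frac{q_2}{q_1}=\frac{p_1}{p_2}\Big(1-\frac{p_0}{\mu p_1}\Big)^{-n}.
$$
This has a pole of order $n$ along a hyperplane, so $d(L_n)\geq n$.

Normalise $L_n$ so that $L_n(0)=I$. At $\lambda=\nu$, its first derivatives at $x=0$ are $\nu E_{i,i+1}$ plus diagonal matrices independent of $\nu$. The $E_{i,i+1}$ generate $sl_N$, so for generic $\nu$ these derivatives generate $sl_N$ modulo scalars. Hence the matrices $L_n(x)|_{\lambda=\nu}$, with $x$ generic, generate a Zariski dense subgroup of $PGL_N$.

Write an equivalence $\psi$, restricted to $\X_b$, in the coordinates $p$ on both sides. By (\ref{partial}) it conjugates each of these generators to a projective map. Its indeterminacy locus is therefore invariant under $PGL_N$, and so is empty. Thus $\psi$ is a birational morphism of $\C\mathbb P^{N-1}$ to itself, hence projective. The same argument applies in the coordinates $q$, so the two degrees agree.
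\end{proof}

We do not determine all equivalences between members of the list.

\section{Completeness of the List}\label{complete}

Let $L$ be admissible. We first linearise the Lax equation and obtain a subalgebra of finite codimension in a loop algebra, in analogy with the theory of classical $r$-matrices \cite{St}. This gives an action by vector fields on $\T$, from which we recover $h$.

\subsection{Linearising the Lax Equation}

\begin{Lem}\label{span}
For generic $a$, the rows $q_x$, with $x\in\X_a$, span $\C^N$.
\end{Lem}

\begin{proof}
Let $W(\mu)\neq\C^N$ be the space of columns annihilated by all these rows. It depends rationally on $\mu$, so it extends to a subbundle of the trivial bundle on $\C\mathbb P^1$. By (\ref{partial}) and continuity, every $L(y)$ preserves this subbundle.

Now $L(y)$ is polynomial in $\lambda$, and $L(y)/\lambda$ is invertible at $\infty$. So the determinant of $L(y)$ on $W$ is a polynomial of degree $\dim W$. If $\dim W>0$, it has a root $\nu$. This is one of the $N$ roots of $1-bz$, and $p_y\in W(\nu)$. That is impossible for generic $y\in\X_b$, since $p_y$ is then generic.
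\end{proof}

Let $\fd$ be the space of constant diagonal matrices. Let $\fg_a$ be the space of graded matrices which have at most simple poles at $z=1/a$ and are regular elsewhere, including at $\infty$. For $Y\in\fg_a$, each entry of $Y-Y(0)$ is a multiple of $\lambda^n/(1-az)$, where $1\leq n\leq N$ is fixed by the grading. Hence $Y\mapsto(Y(0),\operatorname{Res}_\mu Y)$ identifies $\fg_a$ with $\fd\oplus gl_N$.

From now on $\delta L$ denotes the derivative of $L$ along a vector $\delta x\in\C^N$, which may change $a$. For $x\in\X_a$ define two subspaces of $\fg_a$:
$$
\cA(x)=\C I+\{L^{-1}\delta L\},\qquad \cB(x)=\C I+\{\delta L\,L^{-1}\}.
$$
Both have dimension at most $N+1$. The residue of $L^{-1}$ is a non-zero multiple of $p_xq_x$. So residues in $\cA(x)$ have the form $p_xq$, and those in $\cB(x)$ have the form $p\,q_x$. At $\lambda=\mu$ we have $\delta L\,p_x=\mu\,G\,\delta X\,\Omega^{k+1}p_x$, which depends bijectively on $\delta x$. Thus every $p$ occurs, and $\cB(x)\cap\fd=\C I$.

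\begin{Lem}\label{pi}
For generic $a$ there is a unique linear map $\pi_a:\fg_a\to\ft$ which equals $1-\sigma$ on $\fd$ and vanishes on all $\cA(x)$ and $\cB(x)$, $x\in\X_a$. It is rational in $a$. For generic $x$ the map $\delta x\mapsto\operatorname{Res}_\mu(L^{-1}\delta L)$ is injective, and the spaces $\cA(x)$ span $\ker\pi_a$.
\end{Lem}

\begin{proof}
Let $u$ and $v$ be the arguments of the outer $h$ on the two sides of (\ref{FE}), so that $L(u)L(y)=cL(v)L(x)$. Put $y=x+s\,\delta x$, for which $r=\delta x/\sigma\delta x$. At $s=0$ we have $c=1$, and $u,v$ take the common value
$$
\tilde x=\sigma^k\big(r\,\sigma x/h(x)\big).
$$
As $\delta x$ varies, this is a generic point of $\X_a$. Differentiating at $s=0$ gives
$$
\delta L(x)\,L(x)^{-1}\in\cA(\tilde x).
$$
So, for generic $x,\tilde x\in\X_a$, the space $\cA(\tilde x)\cap\cB(x)$ contains an element with residue $p_{\tilde x}q_x$. By Lemma \ref{span}, every $p_{\tilde x}q$ occurs as a residue in $\cA(\tilde x)$. Counting dimensions gives the injectivity, and $\cA(\tilde x)\cap\fd=\C I$.

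We can now define linear maps $\alpha_{\tilde x}$ and $\beta_x$ with values in $\ft$. Let $\alpha_{\tilde x}(q)=(1-\sigma)Y(0)$ for $Y\in\cA(\tilde x)$ with residue $p_{\tilde x}q$. Let $\beta_x(p)=(1-\sigma)Y(0)$ for $Y\in\cB(x)$ with residue $p\,q_x$. The common element shows that
$$
\alpha_{\tilde x}(q_x)=\beta_x(p_{\tilde x}).
$$
Choose generic points $x^1,\dots,x^N$ whose rows $q_{x^j}$ form a basis. Define a linear map $B:gl_N\to\ft$ by $B(p\,q_{x^j})=\beta_{x^j}(p)$. The last identity gives first $\alpha_{\tilde x}(q)=B(p_{\tilde x}q)$, and then $\beta_x(p)=B(p\,q_x)$. We may therefore take
$$
\pi_a(Y)=(1-\sigma)Y(0)-B(\operatorname{Res}_\mu Y).
$$
The residues of the spaces $\cA(x)$ span $gl_N$, which gives uniqueness and the last assertion. Finally, $\pi_a$ is the unique solution of linear equations whose coefficients are rational in $a$.
\end{proof}

\begin{Lem}\label{inv}
For generic $(x,y)$ we have $L(x)^{-1}\cA(y)L(x)\subset\cA(x)+\cA(y')$.
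\end{Lem}

\begin{proof}
Write $Y_x=L(x)^{-1}\delta L(x)$. Differentiating (\ref{Lax}) gives, modulo $\C I$,
$$
L(x)^{-1}Y_yL(x)+Y_x=L(y')^{-1}Y_{x'}L(y')+Y_{y'}.
$$
If $\delta x'=\delta y=0$, then $Y_x$ and $Y_{y'}$ lie in $\fg_a\cap\fg_b=\fd$, so $\delta x=\delta y'=0$ by Lemma \ref{pi}. Hence $\delta x'$ and $\delta y$ can be chosen independently. Now take $\delta x'=0$.
\end{proof}

\subsection{An Action by Vector Fields}

The Taylor coefficients of $1/(1-az)$ at $z=0$, at $z=z_0\neq0$ and at $z=\infty$ are, respectively,
$$
a^n\ \ (n\geq0),\qquad \frac{a^n}{(1-az_0)^{n+1}}\ \ (n\geq0),\qquad -a^{-n}\ \ (n\geq1).
$$
By partial fractions, these form a basis of $\C(a)$. Apply this to each entry of $Y-Y(0)$. It follows that the maps $\pi_a$ are the restrictions of a single map $\pi$, a finite linear combination of Taylor coefficients at a finite set $\Sigma\ni0,\infty$ of values of $z$.

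Let $\fj$ be the algebra of graded matrices regular on $\Sigma$, modulo those vanishing there to a fixed high order. It is finite dimensional, and $\pi$ is defined on it. Linear independence of the functions above shows that the $\fg_b$, with $b$ in any cofinite set, span $\fj$. So $\fk=\ker\pi\subset\fj$ is spanned by the spaces $\cA(y)$ with $y$ generic, and
$$
\fk+\fd=\fj,\qquad \fk\cap\fd=\C I.
$$
For generic $x$, conjugation by $L(x)$ acts on $\fj$, and Lemma \ref{inv} gives
\be\label{AdL}
\Ad L(x)\,\fk=\fk.
\ee
Differentiating, we get $[\cA(x),\fk]\subset\fk$. Hence $\fk$ is a Lie subalgebra.

The group of units of $\fj$ is connected, and it acts locally on the cosets of the local subgroup with Lie algebra $\fk$. These cosets are represented by diagonal matrices $D$, modulo scalars, and we use $\tau=D/\sigma D\in\T$ as coordinates. The infinitesimal action is
$$
\rho(Y)(\tau)=\pi(D^{-1}YD).
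$$
This is a Lie algebra anti-homomorphism near $\tau=1$, and hence on all of $\T$, since its coefficients are Laurent polynomials. Its kernel is the largest Lie ideal contained in $\fk$.

Write $\fj=\fj^+\oplus\fj^-$, where $\fj^+$ consists of the jets at the finite points and $\fj^-$ of those at $\infty$. The two summands commute. They are quotients of the graded polynomials in $\lambda$ and in $\lambda^{-1}$, respectively. We regard $e_i$ as an element of $\fj^+$, and $f_i=\lambda^{-1}E_{i+1,i}$ as an element of $\fj^-$. As Lie algebras, the $e_i$ generate the traceless graded polynomials in $\lambda$ without constant term, and similarly for the $f_i$ \cite[\S7.4]{Kac}. We have
$$
\rho(e_i)=\tau_i^{-1}\pa_{c_i},\quad c_i=\pi(e_i),\qquad \rho(f_i)=\tau_i\,\pa_{\pi(f_i)}.
$$
Put $S=\{i:c_i\neq0\}$ and $S^-=\{i:\pi(f_i)\neq0\}$.

For $D\in\fd$, let $D^\pm$ be its components in $\fj^\pm$. Define a matrix $J$ by
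$$
\pi(D^-)=JD,\qquad\mbox{so that}\qquad\pi(D^+)=(1-\sigma-J)D.
$$
Since $[D^-,e_i]=0$, row $i$ of $J$ vanishes for $i\in S$. Likewise, row $i$ of $1-\sigma-J$ vanishes for $i\in S^-$. Hence $S\cap S^-=\emptyset$.

\subsection{The Role of the Level Structure}

Let $\omega$ be the automorphism of $\fj$ which is $\Ad\Omega^k$ on $\fj^+$ and $\Ad\Omega^{k+1}$ on $\fj^-$. Then
\be\label{split}
\Ad L=\Ad G\circ\Ad\Lambda^+\circ\Ad\Lambda^-\circ\omega.
\ee
Here $\Lambda^+$ is the unit with components $(\Lambda,I)$, and $\Lambda^-$ is the unit with components $(I,X+\lambda^{-1}\Omega^{-1})$. Conjugation by a unit preserves Lie ideals, so (\ref{AdL}) shows that $\omega$ preserves $\ker\rho$. This has two consequences.

First, consider the span of all the $D^+$ and $D^-$, on which $\pi(Y)=0$ implies $\rho(Y)=0$. There is an invertible map $A$ of $\ft$ such that $\pi\omega=A\pi$ on this span, that is,
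$$
AJ=J\sigma^{k+1},\qquad A(1-\sigma-J)=(1-\sigma-J)\sigma^k.
$$
Adding these gives $A=(1-J)\sigma^k$ on $\ft$. This proves condition (i).

Secondly, $\omega e_i=e_{i-k}$ and $\omega f_i=f_{i-k-1}$, so $S+k=S$ and $S^-+k+1=S^-$. If $i\in S$ and $j\in S^-$, then
$$
i+(i-j)k=j+(i-j)(k+1)
$$
would lie in both sets. So one of $S,S^-$ is empty.

Suppose that $S$ is empty. Then $\rho$ kills every traceless element of $\fj^+$ which vanishes at $\lambda=0$, and in particular the jet of each $e_i$ at $\lambda=0$. For the dual matrix these jets play the role of the $f_i$. After passing to the dual if necessary, we may therefore assume that $S^-=\emptyset$.

\subsection{Recovering the Lax Matrix}

As $S^-=\emptyset$, the map $\rho$ kills the traceless elements of $\fj^-$ which vanish at $\infty$. So $\rho(\fj^-)$ consists of constant vector fields and is central in $\rho(\fj)$. Hence $\Ad\Lambda^-$ acts trivially on $\fj/\ker\rho$, and (\ref{AdL}) and (\ref{split}) give
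\be\label{twok}
\Ad G(x)^{-1}\,\fk=\Ad\Lambda^+(x)\;\omega\fk .
\ee

\paragraph{The components in $S$.}
A complement to $\fd$ in $\fj$ (modulo $\C I$) is the kernel of a unique linear map $\fj\to\ft$ which equals $1-\sigma$ on $\fd$. This map depends regularly on the complement. For the left side of (\ref{twok}) it is $Y\mapsto\pi(GYG^{-1})$, which sends $e_i$ to $c_i/h_i(x)$. For $\omega\fk$ it is $A\pi\omega^{-1}$, which sends $e_i$ to $Ac_{i+k}$.

Now $\Lambda^+$ is a unit near $x=0$ and equals the identity at $x=0$. So, for $i\in S$, the function $h_i$ is regular and non-zero at $x=0$, with
\be\label{h0}
c_i/h_i(0)=Ac_{i+k}.
\ee

\paragraph{The monomial factor.}
Put $\Theta=d\Lambda\,\Lambda^{-1}$. Since $\pi(dL\,L^{-1})=0$ and $\pi(dG\,G^{-1})=-d\log h$, we have
$$
d\log h=\rho(\Theta)(h).
$$
The component of $\Theta$ in $\fj^-$ is $dX\,X^{-1}$ plus terms vanishing at $\infty$, whose trace is $d\log(1-1/(az))$. It therefore contributes $J\,d\log x+dQ(1/a)$, where $Q$ is a $\ft$-valued polynomial.

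The component $\Theta^+$ in $\fj^+$ is regular at $x=0$. It is a combination of scalar matrices and iterated brackets of the $e_i$. So the coefficients of $\rho(\Theta^+)$ involve only the $\tau_i^{-1}$ with $i\in S$, and $\rho(\Theta^+)(h)$ is regular at $x=0$.

Since $h$ is rational, $d\log h$ has only simple poles, with integer residues. Hence $Q$ is constant and $J$ is an integer matrix. It follows that $\tilde h=h/x^J$ is regular and non-zero at $x=0$. It has the same components in $S$ as $h$, so
\be\label{Lie}
d\log\tilde h=\rho(\Theta^+)(\tilde h).
\ee

\paragraph{The Serre data.}
Put $t^0=\tilde h(0)$. On the $x_i$-axis, with $i\in S$, equation (\ref{Lie}) reads $d\log\tilde h=c_i\,dx_i/\tilde h_i$. If the $i$-th component $c_{ii}$ were zero, then some component of $\tilde h$ would be a non-constant exponential. So $c_{ii}\neq0$, and on this axis
$$
\tilde h=t^0\,(1+\kappa_ix_i)^{C_i},\qquad \kappa_i=c_{ii}/t_i^0,\qquad C_i=c_i/c_{ii}.
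$$
Rationality forces $C_i$ to be an integer vector. For $N\geq3$ the $e_i$ satisfy the Serre relations, so $(S,\kappa,C)$ is a set of Serre data by Lemma \ref{serre}. For $N=2$ this is automatic.

The $i$-th component of (\ref{h0}) gives $\kappa_i=c_{i+k,i+k}=\kappa_{i+k}t^0_{i+k}$. Dividing (\ref{h0}) by this gives $C_i=AC_{i+k}$. Thus (ii) holds with $t^0$ in place of $t$.

\paragraph{Integration.}
Write $\Theta=\Theta_0+\frac1Nd\log(1-az)\,I$, with $\Theta_0$ traceless. A scalar matrix gives a constant vector field which commutes with all $\rho(e_i)$, so its components in $S$ vanish. The scalar part of $\Theta$ thus contributes to (\ref{Lie}) a term $\theta(a)\,da$, where $\theta$ is a power series with $\theta_i=0$ for $i\in S$. Put
$$
t(a)=t^0\exp\int_0^a\theta .
$$
Then $t_i=t_i^0$ for $i\in S$.

For a traceless graded polynomial $Y$ without constant term, we have $\rho(Y)(t^0\tau)=\rho_0(Y)(\tau)$, because this holds for the generators $e_i$. Hence $\tilde h/t(a)$ satisfies (\ref{LieH}) and equals $1$ at $x=0$. These conditions determine its Taylor series, so $\tilde h=t(a)H$. The function $t(a)=\tilde h/H$ is rational in $x$, and hence in $a$.

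We have now obtained (\ref{h}), with conditions (i) and (ii). Condition (iii) follows from (\ref{FE}), as shown in Section \ref{list}.

Finally, suppose that $(N,k+1)=1$ and that the original matrix has $S^-\neq\emptyset$. Then $S^-=\Z_N$ and $S=\emptyset$. The fields $\rho(f_i)$ are, up to relabelling, the fields $\rho(e_i)$ of the dual matrix. By what we have proved, they come from cyclic Serre data, so they generate $sl_N$ acting on $\C\mathbb P^{N-1}$. But the $f_i$ generate a nilpotent subalgebra of $\fj^-$. This contradiction shows that the dual is not needed, and completes the proof of Theorem \ref{main}. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{ABS} V.E. Adler, A.I. Bobenko and Yu.B. Suris, Geometry of Yang-Baxter maps: pencils of conics and quadrirational mappings, {\em Comm. Anal. Geom.} 12 (2004), 967--1007.

\bibitem{Dem} M. Demazure, Sous-groupes alg\'ebriques de rang maximum du groupe de Cremona, {\em Ann. Sci. \'Ecole Norm. Sup.} (4) 3 (1970), 507--588.

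\bibitem{D} A. Doliwa, Non-commutative rational Yang-Baxter maps, {\em Lett. Math. Phys.} 104 (2014), 299--309.

\bibitem{E} P. Etingof, Geometric crystals and set-theoretical solutions to the quantum Yang-Baxter equation, {\em Comm. Algebra} 31 (2003), 1961--1973.

\bibitem{FX0} A.P. Fordy and P. Xenitidis, $\Z_N$ graded discrete Lax pairs and integrable difference equations, {\em J. Phys. A} 50 (2017), 165205.

\bibitem{FX} A.P. Fordy and P. Xenitidis, $\Z_N$ graded discrete Lax pairs and Yang-Baxter maps, {\em Proc. R. Soc. A} 473 (2017), 20160946; arXiv:1510.05590.

\bibitem{GV} V.M. Goncharenko and A.P. Veselov, Yang-Baxter maps and matrix solitons, arXiv:math-ph/0303032.

\bibitem{Kac} V.G. Kac, {\em Infinite Dimensional Lie Algebras}, 3rd edition, Cambridge University Press, 1990.

\bibitem{KNY} K. Kajiwara, M. Noumi and Y. Yamada, Discrete dynamical systems with $W(A^{(1)}_{m-1}\times A^{(1)}_{n-1})$ symmetry, {\em Lett. Math. Phys.} 60 (2002), 211--219.

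\bibitem{K1} P. Kassotakis, Discrete Lax pairs and hierarchies of integrable difference systems, arXiv:2104.14529.

\bibitem{K2} P. Kassotakis, Non-Abelian hierarchies of compatible maps, associated integrable difference systems and Yang-Baxter maps, arXiv:2202.03412.

\bibitem{KK} P. Kassotakis and T. Kouloukas, On non-abelian quadrirational Yang-Baxter maps, arXiv:2109.11975.

\bibitem{KP} T.E. Kouloukas and V.G. Papageorgiou, Poisson Yang-Baxter maps with binomial Lax matrices, arXiv:1106.0214.

\bibitem{PSTV} V.G. Papageorgiou, Yu.B. Suris, A.G. Tongas and A.P. Veselov, On quadrirational Yang-Baxter maps, {\em SIGMA} 6 (2010), 033.

\bibitem{St} A. Stolin, On rational solutions of Yang-Baxter equation for $sl(n)$, {\em Math. Scand.} 69 (1991), 57--80.

\bibitem{SV} Yu.B. Suris and A.P. Veselov, Lax matrices for Yang-Baxter maps, {\em J. Nonlinear Math. Phys.} 10, suppl. 2 (2003), 223--230.

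\bibitem{V} A.P. Veselov, Yang-Baxter maps and integrable dynamics, {\em Phys. Lett. A} 314 (2003), 214--221.

\end{thebibliography}

\end{document}
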